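\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Runs}{\mathsf{Runs}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\upd}{\mathsf{upd}}
\newcommand{\Live}{\mathsf{Live}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Link}{\mathsf{Link}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\EXP}{\mathrm{EXPTIME}}

\title{The Decidability Frontier for Model-checking the Epistemic
$\mu$-calculus with Synchronous and Perfect Recall Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that the epistemic $\mu$-calculus with synchronous perfect recall can
be model-checked whenever each recursion through epistemic operators visits a
least informed agent, even if past operators are allowed. This fragment
strictly contains the non-mixing formulas of Bozianu, Dima and Enea, and no
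weaker condition on the nesting pattern of the epistemic operators suffices.
More precisely, each pattern has a height $h$, computable in polynomial time.
If $h$ is infinite, model checking is undecidable. If $h$ is finite, it is
decidable, and it is $h$-EXPTIME-complete when there are no past operators and
each agent observes at least one atom. Both lower bounds hold for a fixed
formula.
\end{abstract}

\section{Introduction}

The $\mu$-calculus of knowledge has, besides nexttime and fixpoint operators, a
modality $K_a$ and its dual $P_a$ for each agent $a$. Under synchronous perfect
recall, these modalities range over the finite runs along which $a$ makes the
same observations as along the current one. A fixpoint can alternate the
modalities of two agents without bound. This yields common knowledge and makes
model checking undecidable \cite{MS99,SG02}.

Some combinations of knowledge and fixpoints are known to be safe. Alur,
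\v{C}ern\'y and Chaudhuri \cite{ACC07} proved EXPTIME-completeness for a
single-agent fragment of a closely related calculus. The largest decidable
fragment we are aware of is the calculus of \emph{non-mixing epistemic
fixpoints} of Bozianu, Dima and Enea \cite{BDE12,BDE13}, in which agents that
take part in the same recursion must have pairwise comparable observations.
They prove decidability and non-elementary hardness. Later work on the calculus
\cite{DMP18} concerns its expressive power, and decidability results for
strategy logics with knowledge \cite{MM18} also rest on totally ordered
observations. Sharp complexity bounds are available for logics without explicit
fixpoints. Bozzelli, Maubert and Murano \cite{BMM24} show that $CTL^*$ with
knowledge is $(k-1)$-EXPSPACE-complete at alternation depth $k$ of the agents.
Bollig, F\"ugger, Nowak and Zeinaty \cite{BFNZ26} show that a linear-time logic
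with past and no agent alternation is EXPSPACE-complete.

Our aim is to determine exactly which ways of nesting epistemic operators are
decidable, and at what cost. We describe a way of nesting by a \emph{pattern},
a graph that says which epistemic operator may be evaluated after which.
Boolean, temporal and fixpoint operators are otherwise unrestricted. Pairwise
comparability turns out to be unnecessary. What matters is that each closed
walk of the pattern contains \emph{one} agent whose observations are shared by
all the agents on that walk. We call such patterns \emph{anchored}.
Theorem~\ref{thm:main} states that anchored patterns are decidable, also with
past operators inside the fixpoints, and that every other pattern is
undecidable. It also gives the exact number of exponentials for the calculus
without past. For instance, the whole calculus over $k$ agents with nonempty,
strictly increasing sets of observable atoms is $k$-EXPTIME-complete, however
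often the agents alternate. The statement is similar in spirit to the
classification of architectures for distributed synthesis by information forks
\cite{FS05}.

The upper bound uses nested knowledge sets, which go back to van der Meyden
\cite{Mey98}. In \cite{BDE12} these sets are nested along a total order on the
agents. We nest them along a relation extracted from the pattern, and we
require the finite model to be correct, at each place in the formula, only on
the components that can still be read from there. Past operators need a
different argument, which combines Beki\'c's principle with a monadic
second-order form of the narrowing of Kupferman and Vardi \cite{KV99}. The
lower bounds use the same relation to pass a word from one epistemic operator
to the next, together with nested counters in the style of Stockmeyer
\cite{Sto74}.

Sections~\ref{sec:prelim} and~\ref{sec:logic} fix the notation and the logic.
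Section~\ref{sec:fragment} defines the fragment and states the main theorem.
The complexity upper bound is proved in Section~\ref{sec:upper}, decidability
with past in Section~\ref{sec:past}, and the lower bounds in
Section~\ref{sec:lower}. The last section lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We fix a finite set $Ag$ of agents and, for each $a\in Ag$, a finite set
$\Pi_a$ of atoms that $a$ observes. An agent is \emph{blind} if
$\Pi_a=\emptyset$. Atoms that belong to no $\Pi_a$ are \emph{hidden}. (To match
the syntax of \cite{BDE12}, give the hidden atoms to an extra agent that no
formula mentions.)

A \textbf{multi-agent system} is a tuple $M=(Q,\delta,q_0,\pi)$, where $Q$ is a
finite set of states, $\delta\subseteq Q\times Q$ gives each state at least one
successor, $q_0\in Q$, and $\pi$ labels each state with a finite set of atoms.
The set $\Runs(M)$ consists of the finite paths $x=q_0q_1\ldots q_\ell$ with
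$\ell\geq0$, and $\last(x)=q_\ell$. We put $\pi_a(q)=\pi(q)\cap\Pi_a$ and write
$x\sim_a y$ if $x$ and $y$ have the same letter-by-letter image under $\pi_a$.
If $\Pi_a\subseteq\Pi_b$, then $x\sim_b y$ implies $x\sim_a y$.

\smallskip\noindent{\bf Fixpoints:}
The least and greatest fixpoints of a monotone map on a complete lattice are
the limits of its transfinite approximants. Beki\'c's principle (see
\cite{AN01}) says that the least solution of a system of monotone equations can
be obtained by eliminating the unknowns in any order. Applied to the system
$Z=F(Z,Y)$, $Y=H(Z)$, it gives
\begin{equation}\label{eq:bekic}
\mu Z.F(Z,H(Z))=\hat F\big(\mu Y.H(\hat F(Y))\big),
\qquad\text{where }\hat F(Y)=\mu Z.F(Z,Y).
\end{equation}
The same identity holds with $\nu$ throughout.

\smallskip\noindent{\bf Complexity classes:}
Let $\exp_0(n)=n$ and $\exp_{h+1}(n)=2^{\exp_h(n)}$. The class $h$-$\EXP$ is
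deterministic time $\exp_h(n^{O(1)})$. For $h\geq1$ it equals alternating space
$\exp_{h-1}(n^{O(1)})$ \cite{CKS81}.

\section{The $\mu$-calculus of Knowledge}\label{sec:logic}

{\bf Syntax:} Formulas are given by
\[
\phi::=p\mid\neg p\mid Z\mid\phi\wedge\phi\mid\phi\vee\phi\mid AX\phi\mid
EX\phi\mid K_a\phi\mid P_a\phi\mid\mu Z.\phi\mid\nu Z.\phi .
\]
Formulas \emph{with past} may also use the modalities $EY$ and $AY$. Unless we
say so, formulas have no past. We assume that no variable is bound twice, or is
both free and bound. For closed $\phi$, we write $\neg\phi$ for the formula
obtained by dualizing all literals and operators.

\smallskip\noindent{\bf The tree semantics} $\|\phi\|$ maps a valuation of the
free variables by sets of runs to a set of runs. Atoms are evaluated at the
last state. The operators $EX$, $EY$ and $P_a$ are the existential modalities
of the relations $\{(x,xq)\}$, $\{(xq,x)\}$ and $\sim_a$ on $\Runs(M)$, and
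$AX$, $AY$ and $K_a$ are their duals. The binders $\mu$ and $\nu$ denote least
and greatest fixpoints. For closed $\phi$, we write $M\models\phi$ if the run
$q_0$ belongs to $\|\phi\|$.

\subsection{Patterns and the model-checking problem}

Let $T_\phi$ be the syntactic tree of $\phi$, with edges from each node to its
children, and with an extra edge from each occurrence of a bound variable to
its binder. A node is \emph{epistemic} if it carries some $K_a$ or $P_a$.

\begin{definition}
A \textbf{pattern} is a finite directed graph, possibly with loops, whose
vertices are labeled by agents. The pattern $G_\phi$ of a formula $\phi$ has
the epistemic nodes of $T_\phi$ as vertices. It has an edge $v\to u$ if
$T_\phi$ has a walk of positive length from $v$ to $u$ with no epistemic node
in between. The formula $\phi$ \textbf{conforms to} a pattern $G$ if there is a
label-preserving graph homomorphism from $G_\phi$ to $G$.
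\end{definition}

For a vertex $v$ labeled by $a$, we write $\Pi_v$, $\pi_v$, $\sim_v$, $P_v$ for
$\Pi_a$, $\pi_a$, $\sim_a$, $P_a$. The problem $\MC(G)$ is to decide whether
$M\models\phi$, given a system $M$ and a closed formula $\phi$ that conforms to
$G$.

\section{A Maximal Fragment with a Decidable Model-Checking Problem}
\label{sec:fragment}

Below, closed walks have positive length and may repeat vertices.

\begin{definition}
An \textbf{anchor} of a closed walk in a pattern is a vertex $c$ of the walk
such that $\Pi_c\subseteq\Pi_v$ for all vertices $v$ of the walk. A pattern is
\textbf{anchored} if each of its closed walks has an anchor. A formula $\phi$,
with or without past, is anchored if $G_\phi$ is.
\end{definition}

For example, let $\Pi_a$ and $\Pi_b$ be incomparable and let
$\Pi_c\subseteq\Pi_a\cap\Pi_b$. The following formulas are anchored:
\begin{align*}
\phi_1&=\nu Z.K_c\big(p\vee K_a(q\vee K_b(r\wedge AXZ))\big),\\
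\phi_2&=\nu Z.K_c\,\mu Z_1.\Big(K_a(p\vee AXZ_1)\vee
 \mu Z_2.K_b\big((q\wedge AXZ_2)\vee(r\wedge AXZ)\big)\Big).
\end{align*}
Both can alternate forever between $a$ and $b$, but only by passing through
$K_c$. If $K_c$ is erased, neither is anchored. The common knowledge formula
$\nu Z.(p\wedge K_aZ\wedge K_bZ)$ is not anchored either.

The following relation governs all our bounds.

\begin{definition}
For vertices $v,u$ of a pattern $G$, we write $v\rhd u$ if
$\Pi_u\not\subseteq\Pi_v$ and $G$ has a \emph{witnessing walk}
$v\to w_1\to\dots\to w_k\to u$, with $k\geq0$, such that
$\Pi_u\subseteq\Pi_{w_j}$ for all $j$. The \textbf{height} $h(G)$ is the
supremum of the numbers $h$ for which there is a chain
$v_1\rhd\dots\rhd v_h$.
\end{definition}

Thus $v\rhd u$ says that the operator at $v$ can change what $u$ observes, and
that this change can survive until $u$ is reached. The relation $\rhd$ and the
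height are computable in polynomial time by graph reachability. The patterns of
$\phi_1$ and $\phi_2$ have height $3$. Homomorphisms preserve $\rhd$, so
$h(G_\phi)\leq h(G)$ whenever $\phi$ conforms to $G$.

\begin{lemma}\label{lem:height}
A pattern is anchored iff its height is finite.
\end{lemma}
\begin{proof}
The height is infinite iff $\rhd$ has a cycle. Given such a cycle, concatenate
the witnessing walks into a closed walk. Each vertex $w$ of this walk is an
inner or the final vertex of the witnessing walk of some step $v\rhd u$. Then
$\Pi_u\subseteq\Pi_w$, so $\Pi_w\not\subseteq\Pi_v$, and $w$ is not an anchor.

Conversely, take a closed walk without anchor and a vertex $u$ on it. Going
backwards from $u$, we meet a vertex $v$ with $\Pi_u\not\subseteq\Pi_v$, and
the first such $v$ satisfies $v\rhd u$. So each vertex of the walk has a
$\rhd$-predecessor on the walk, and $\rhd$ has a cycle. \qed
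\end{proof}

\begin{theorem}\label{thm:main}
Model checking is decidable for anchored formulas, with or without past.
Moreover, let $G$ be a nonempty pattern of height $h$.
\begin{enumerate}
\item If $G$ is anchored, then $\MC(G)$ is in $h$-$\EXP$.
\item If $G$ is anchored and none of its agents is blind, then $\MC(G)$ is
$h$-$\EXP$-hard, already for one fixed formula.
\item If $G$ is not anchored, then $\MC(G)$ is undecidable, already for one
fixed formula.
\end{enumerate}
\end{theorem}

Point 3 applies to $G_\phi$ for every non-anchored $\phi$. Hence no restriction
stated in terms of patterns can admit a further formula and remain decidable.

Let us compare this with \cite{BDE12}. There, an epistemic operator is
\emph{non-closed at} a node $n$ if it lies in the subtree of $n$ and all the
subformulas on the tree path from $n$ to it have free variables. A formula is
\emph{non-mixing} if any two agents with operators non-closed at a common node
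have comparable sets of observable atoms.

\begin{proposition}
Every non-mixing formula is anchored. The converse fails.
\end{proposition}
\begin{proof}
A closed walk of $G_\phi$ comes from a closed walk of $T_\phi$. Let $b$ be a
node of least depth on the latter. A subtree can be entered only through its
root, and left only by an edge from a variable to a binder above the subtree.
So the walk stays in the subtree of $b$, and $b$ is a binder, with a single
child $n$. Also, the walk contains the tree path from $n$ to each of its nodes
other than $b$. Each of these nodes has a free variable, since the walk returns
from it to $b$. Thus all the epistemic operators on the walk are non-closed at
$n$. Their sets of atoms form a finite chain, whose least element gives an
anchor. The formulas $\phi_1$ and $\phi_2$ are anchored and mix $a$ with $b$.
\qed
\end{proof}

Theorem~\ref{thm:main} also gives sharp bounds inside the non-mixing fragment.

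\begin{corollary}\label{cor:chain}
Let $k\geq1$.
\begin{enumerate}
\item For $k$ agents with
$\emptyset\neq\Pi_1\subsetneq\dots\subsetneq\Pi_k$, model checking the whole
$\mu$-calculus of knowledge is $k$-$\EXP$-complete.
\item Suppose that two agents have incomparable observations. Consider the
formulas whose epistemic operators apply only to closed subformulas, and in
which each sequence of nested operators with consecutive agents distinct has
length at most $k$. Model checking these formulas is $k$-$\EXP$-complete.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case, every formula conforms to the complete graph with loops on
the $k$ agents, which has height $k$. In the second case, the edges of $G_\phi$
go down the syntactic tree, so $h(G_\phi)\leq k$, and the bound proved in
Section~\ref{sec:upper} depends only on $h(G_\phi)$. For hardness, take the
path with $k$ vertices that alternates between the two agents. The formula
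built for it in Section~\ref{sec:hard} is of the required form. \qed
\end{proof}

\section{A Finitary Semantics for Anchored Formulas}\label{sec:upper}

Fix a system $M$ and a closed anchored formula $\phi$ without past. Let $V$ be
its set of epistemic nodes, and take $\rhd$ in $G_\phi$. Since $\rhd$ is
acyclic, we can define by induction, for each $v\in V$, a finite set $D_v$ and
a map $\sigma_v:\Runs(M)\to D_v$:
\[
D_v=2^{\,Q\times\prod_{v\rhd u}D_u},\qquad
\sigma_v(x)=\big\{\big(\last(y),(\sigma_u(y))_{v\rhd u}\big)\mid y\sim_v x\big\}.
\]
Here the products and tuples are indexed by the nodes $u$ with $v\rhd u$. The
value $\sigma_u(x)$ depends only on the $\sim_u$-class of $x$. Therefore
\begin{equation}\label{eq:inv}
x\sim_v y\ \text{ and }\ \Pi_u\subseteq\Pi_v\quad\text{imply}\quad
\sigma_u(x)=\sigma_u(y).
\end{equation}
For $S\in D_v$ and $q\in Q$ we define, by the same induction,
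\begin{multline*}
\upd_v(S,q)=\big\{\big(r',(\upd_u(S_u,r'))_{v\rhd u}\big)\mid{}\\
(r,(S_u)_{v\rhd u})\in S,\ (r,r')\in\delta,\ \pi_v(r')=\pi_v(q)\big\}.
\end{multline*}
The runs that are $\sim_v$-equivalent to a run $xq$ are the runs $yr'$ with
$y\sim_v x$ and $\pi_v(r')=\pi_v(q)$. By induction along $\rhd$, this gives
\begin{equation}\label{eq:upd}
\sigma_v(xq)=\upd_v(\sigma_v(x),q).
\end{equation}

We now build a finite structure on the set
$\Theta=Q\times\prod_{u\in V}D_u$. We think of $\theta=(q,(S_u)_{u\in V})$ as a
state together with one register for each epistemic node. Atoms are evaluated
at $q$, and there are two kinds of edges:
\begin{itemize}
\item $\theta\to(q',(\upd_u(S_u,q'))_{u\in V})$ whenever $(q,q')\in\delta$;
\item for $v\in V$, $\theta\to_v(r,(S'_u)_{u\in V})$ whenever
$(r,(S'_u)_{v\rhd u})\in S_v$ and $S'_u=S_u$ for all $u$ for which $v\rhd u$
fails.
\end{itemize}
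The \emph{finitary semantics} $\lceil\cdot\rceil$ is the ordinary
$\mu$-calculus semantics on $\Theta$ in which $EX$ and $AX$ use $\to$, and the
operator at node $v$ uses $\to_v$.

A step $\to_v$ may leave wrong values in some registers. We show that these
values never matter. For a node $n$ of $T_\phi$, let $\Live(n)$ be the set of
$u\in V$ for which $T_\phi$ has a walk from $n$ to $u$, possibly of length $0$,
all of whose epistemic nodes $w$ (endpoints included) satisfy
$\Pi_u\subseteq\Pi_w$. We say that $\theta=(q,(S_u)_u)$ \textbf{represents} the
run $x$ \textbf{at} $n$ if $q=\last(x)$ and $S_u=\sigma_u(x)$ for all
$u\in\Live(n)$.

\begin{lemma}\label{lem:step}
Let $n\to n'$ be an edge of $T_\phi$, and let $\theta$ represent $x$ at $n$.
\begin{enumerate}
\item If $n$ is not epistemic, then $\theta$ represents $x$ at $n'$.
\item If $n$ carries $EX$ or $AX$, then the $\to$-successors of $\theta$ form a
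family $(\theta_y)$, indexed by the runs $y=xq$, such that $\theta_y$
represents $y$ at $n'$.
\item If $n=v$ is epistemic, then the $\to_v$-successors of $\theta$ form a
family $(\theta_y)$, indexed by the runs $y\sim_v x$, such that $\theta_y$
represents $y$ at $n'$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $n$ is not epistemic, then $\Live(n')\subseteq\Live(n)$. This gives point 1
and, with (\ref{eq:upd}), point 2.

For point 3, note that $v\in\Live(v)$, so $S_v=\sigma_v(x)$. Hence the
$\to_v$-successors of $\theta$ are exactly the tuples $\theta_y$, for
$y\sim_v x$, obtained by setting the state to $\last(y)$ and each register $u$
with $v\rhd u$ to $\sigma_u(y)$. Let $u\in\Live(n')$, and prefix $v$ to a walk
that shows this. If $\Pi_u\not\subseteq\Pi_v$, the epistemic nodes of the
resulting walk witness $v\rhd u$, so register $u$ of $\theta_y$ holds
$\sigma_u(y)$. If $\Pi_u\subseteq\Pi_v$, the resulting walk shows that
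$u\in\Live(v)$, and register $u$ is unchanged. It holds $\sigma_u(x)$, which
equals $\sigma_u(y)$ by (\ref{eq:inv}). \qed
\end{proof}

We say that $X\subseteq\Runs(M)$ and $X'\subseteq\Theta$ \emph{agree at} $n$ if
$x\in X\Leftrightarrow\theta\in X'$ whenever $\theta$ represents $x$ at $n$.

\begin{proposition}\label{prop:agree}
Let $\psi$ be the subformula at node $n$. Let $\eta$ and $\eta'$ be valuations
in $\Runs(M)$ and in $\Theta$ such that, for each free variable $Z$ of $\psi$,
the sets $\eta(Z)$ and $\eta'(Z)$ agree at the binder of $Z$. Then
$\|\psi\|(\eta)$ and $\lceil\psi\rceil(\eta')$ agree at $n$.
\end{proposition}
\begin{proof}
We use structural induction. Literals depend only on the state. By
Lemma~\ref{lem:step}(1), sets that agree at a successor of a non-epistemic node
also agree at that node. This handles variables and Boolean connectives. Points
2 and 3 of the lemma handle the modalities.

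Let $\psi=\mu Z.\psi'$, and let $X_\alpha$ and $X'_\alpha$ be the approximants
in the two semantics. They agree at $n$ for $\alpha=0$. If they agree at $n$
for $\alpha$, then $X_{\alpha+1}$ and $X'_{\alpha+1}$ agree at the child of $n$
by the hypothesis on $\psi'$, and hence at $n$. Agreement is preserved by
unions, so it passes to limit ordinals. For large $\alpha$, both sequences have
reached their fixpoints. The case of $\nu$ is dual. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, point 1]
The tuple $\theta_0=(q_0,(\sigma_u(q_0))_u)$ represents the run $q_0$ at the
root. It is easy to compute, since $q_0$ is the only run of its length. By
Proposition~\ref{prop:agree}, $M\models\phi$ iff
$\theta_0\in\lceil\phi\rceil$.

Let $m=|V|$, $s_0=1$ and $s_{j+1}=2^{|Q|s_j^m}$. If the chains that start at
$v$ have at most $j$ vertices, then $|D_v|\leq s_j$. Since $h(G_\phi)\leq h$,
we get $|\Theta|\leq|Q|s_h^m$. For fixed $h$, this is at most
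$\exp_h((|Q|+m)^{O(1)})$. The edges are computable in time polynomial in
$|\Theta|$ and in the input. Plain fixpoint iteration then evaluates $\phi$ in
time $(|\Theta|+1)^{O(|\phi|)}$, which is $h$-fold exponential because
$h\geq1$. \qed
\end{proof}

\begin{remark}
This section uses an inclusion $\Pi_u\subseteq\Pi_v$ only to obtain
${\sim_v}\subseteq{\sim_u}$. The upper bound therefore remains true if $\rhd$
and $\Live$ are defined from the inclusions between the relations $\sim_a$ that
hold in the given system.
\end{remark}

\section{Adding Past Operators}\label{sec:past}

The registers above cannot be updated backwards, so we use monadic second-order
logic (MSO) instead. We regard $Q^*$ as the full tree with one successor
function for each state, and we rely on two results.
\begin{itemize}
\item The MSO theory of a full tree of finite degree is decidable \cite{Rab69}.
\item From an MSO sentence $\xi$ one can compute an MSO sentence that holds in
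a rooted labeled graph iff $\xi$ holds in its unfolding \cite{CW98}.
\end{itemize}
An operator $F$, mapping tuples of subsets of a full tree to subsets of that
tree, is \emph{definable} if an MSO formula expresses $x\in F(\bar X)$.
Definable operators are closed under composition, and monotone ones under
simultaneous least and greatest fixpoints. All the constructions of this
section are effective.

We extend the semantics from $\Runs(M)$ to $Q^*$. The relations of the
modalities are defined on $Q^*$ as before, but we keep only the pairs whose
target is a run. This changes no truth value at a run. Since $\Runs(M)$ is
regular, all the basic operators other than $K_a$ and $P_a$ are definable.

For a set $B$ of atoms, let $e_B(q)=\pi(q)\cap B$ and $\Lambda_B=e_B(Q)$, and
extend $e_B$ to a letter-by-letter surjection $Q^*\to\Lambda_B^*$. The sets
$e_B^{-1}(Y)$ are called \emph{$B$-saturated}. If $B\subseteq B'$, then
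$B$-saturated sets are $B'$-saturated. For $e=e_{\Pi_a}$ we have
$P_a(X)=e^{-1}(e(X\cap\Runs(M)))$. In particular, all the values of $P_a$ and
$K_a$ are $\Pi_a$-saturated.

The first point of the next lemma is narrowing \cite{KV99} with one marked
path.

\begin{lemma}\label{lem:transfer}
Let $e=e_B$ and $\Lambda=\Lambda_B$.
\begin{enumerate}
\item If $F$ is definable on $Q^*$, then $\bar Y\mapsto e(F(e^{-1}\bar Y))$ is
definable on $\Lambda^*$.
\item If $F'$ is definable on $\Lambda^*$, then some definable $F$ on $Q^*$
satisfies $F(e^{-1}\bar Y)=e^{-1}(F'(\bar Y))$ for all $\bar Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $o\in\Lambda^*$. We code a word $x\in e^{-1}(o)$ by sets
$V_q\subseteq\Lambda^*$, for $q\in Q$. The set $V_q$ consists of the prefixes
of $o$ of length $j\geq1$ such that the $j$-th letter of $x$ is $q$. Being such
a code is an MSO property.

Consider the graph on $\Lambda^*\times\{0,1\}$ with root $(\varepsilon,1)$ and
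a $q$-edge from $(w,i)$ to $(w\,e(q),i')$, where $i'=1$ iff $i=1$ and
$w\,e(q)\in V_q$. Label $(w,i)$ with the sets of $\bar Y$ that contain $w$, and
mark the vertex $(o,1)$. A word $z\in Q^*$ leads from the root to $(e(z),1)$ if
it is a prefix of $x$, and to $(e(z),0)$ otherwise. So the unfolding is $Q^*$,
labeled by $e^{-1}\bar Y$, with $x$ as its only marked node. The graph is
MSO-definable in two copies of $\Lambda^*$ from $o$, $\bar V$ and $\bar Y$. By
the result on unfoldings, $x\in F(e^{-1}\bar Y)$ is therefore an MSO property
of $(o,\bar V,\bar Y)$. It remains to quantify $\bar V$ existentially.

(2) Choose $s:\Lambda\to Q$ with $e(s(\lambda))=\lambda$. For $x\in Q^*$, let
$U_x$ be the least set that contains $\varepsilon$ and contains, for each
$z\in U_x$ and $\lambda\in\Lambda$, the following child of $z$. If some $zq$
with $e(q)=\lambda$ is a prefix of $x$, this child is $zq$. Otherwise it is
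$z\,s(\lambda)$. The set $U_x$ is MSO-definable from $x$ and contains $x$. The
map $e$ is an isomorphism from $U_x$ onto $\Lambda^*$ that sends $x$ to $e(x)$
and $U_x\cap e^{-1}(Y)$ to $Y$. We define $F$ by evaluating the formula for
$F'$ inside $U_x$. \qed
\end{proof}

The operator $P_a$ need not be definable, but it has the following weaker
property.

\begin{definition}
An operator $\Phi$ on $Q^*$ is \textbf{$B$-tame} if, from any tuple $\bar F$ of
definable operators, one can compute a definable operator that coincides with
$\bar X\mapsto\Phi(\bar F(\bar X))$ on all $B$-saturated arguments $\bar X$. A
tuple of operators is $B$-tame if its components are.
\end{definition}

Note that the sets $\bar F(\bar X)$ need not be saturated.

\begin{lemma}\label{lem:tame}
\begin{enumerate}
\item Definable operators, and compositions of $B$-tame operators, are
$B$-tame. If $B\subseteq B'$, then $B'$-tame operators are $B$-tame.
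\item If $B\subseteq\Pi_a$, then $P_a$ and $K_a$ are $B$-tame.
\item Let $H(\bar Y,\bar Z)$ be a $B$-tame tuple with as many components as
$\bar Y$, monotone in $\bar Y$, and with only $B$-saturated values. Then
$\bar Z\mapsto\mu\bar Y.H(\bar Y,\bar Z)$ and
$\bar Z\mapsto\nu\bar Y.H(\bar Y,\bar Z)$ are $B$-tame and have only
$B$-saturated values.
\end{enumerate}
\end{lemma}
\begin{proof}
Point 1 follows from the definition. Put $e=e_B$.

For point 2 we may assume $B=\Pi_a$. For definable $F$, we have
$P_a(F(e^{-1}\bar Y))=e^{-1}(F'(\bar Y))$, where
$F'(\bar Y)=e(F(e^{-1}\bar Y)\cap\Runs(M))$. The two points of
Lemma~\ref{lem:transfer}, applied in turn, show that $P_a$ is $B$-tame. So is
$K_a$, since complementation is definable.

For point 3, fix definable operators $\bar F$. On saturated arguments,
$H(\bar Y,\bar F(\bar X))$ coincides with a definable tuple. By
Lemma~\ref{lem:transfer}(1), the tuple
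\[
H'(\bar Y',\bar X')=e\big(H(e^{-1}\bar Y',\bar F(e^{-1}\bar X'))\big)
\]
is definable on $\Lambda_B^*$. It is monotone in $\bar Y'$, so its least and
greatest fixpoints are definable operators of $\bar X'$. All the fixpoints of
$H$ are saturated, because they are values of $H$. Hence $e^{-1}$ is an order
isomorphism from the fixpoints of $H'(\cdot,\bar X')$ onto those of
$H(\cdot,\bar F(e^{-1}\bar X'))$. We conclude by Lemma~\ref{lem:transfer}(2).
\qed
\end{proof}

\begin{proposition}\label{prop:tame}
Let $\phi$ be an anchored formula with past, possibly with free variables. If
$B\subseteq\Pi_a$ for all agents $a$ that occur in $\phi$, then $\|\phi\|$ is
$B$-tame.
\end{proposition}
\begin{proof}
We argue for all $B$ at once, by induction on the number of epistemic operators
and then on the size. Taking subformulas and replacing subformulas by fresh
variables both preserve anchoredness, since they only remove closed walks.

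If $\phi$ has no epistemic operator, then $\|\phi\|$ is definable. If $\phi$ is
not a fixpoint formula, we apply the induction hypothesis to its immediate
subformulas and use points 1 and 2 of Lemma~\ref{lem:tame}. Suppose next that
some proper subformula $\xi$ contains an epistemic operator and has no free
variable that is bound in $\phi$. Let $\phi'$ result from replacing $\xi$ by a
fresh variable. The induction hypothesis applies to $\phi'$ and to $\xi$, and
$\|\phi\|$ is a composition of $\|\phi'\|$ and $\|\xi\|$.

In the remaining case, each proper subformula that contains an epistemic
operator has a free variable bound higher up in $\phi$. Following such
variables repeatedly, we can reach the root of $T_\phi$ from every epistemic
node. So a single closed walk visits all the epistemic nodes. Let $c$ be the
agent of an anchor of this walk. Then $B\subseteq\Pi_c\subseteq\Pi_a$ for all
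agents $a$ in $\phi$, and it suffices to show that $\|\phi\|$ is $\Pi_c$-tame.
From now on, ``tame'' and ``saturated'' refer to $\Pi_c$.

For a subformula $\psi$ of $\phi$, with free variables $\bar Z$, let
$\psi^\circ$ result from replacing the outermost subformulas that begin with
$K_c$ or $P_c$ by distinct fresh variables $\bar Y$. The formula $\psi^\circ$
has fewer epistemic operators than $\phi$, so $\|\psi^\circ\|$ is tame by the
induction hypothesis. We prove by structural induction on $\psi$ that there is
a monotone tame tuple $H_\psi$, with only saturated values, such that
\begin{equation}\label{eq:normal}
\|\psi\|(\bar Z)=\|\psi^\circ\|(\bar Z,H_\psi(\bar Z)).
\end{equation}
This identity implies that $\|\psi\|$ is tame, and for $\psi=\phi$ it ends the
proof.
\begin{itemize}
\item For literals and variables, $H_\psi$ is the empty tuple.
\item For Boolean connectives, and for modalities other than $K_c$ and $P_c$,
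we concatenate the tuples of the immediate subformulas.
\item If $\psi=K_c\psi_1$ or $\psi=P_c\psi_1$, then $\psi^\circ$ is a variable
and we take $H_\psi=\|\psi\|$. Its values are saturated. It is tame by
(\ref{eq:normal}) for $\psi_1$ and Lemma~\ref{lem:tame}.
\item If $\psi=\mu Z.\psi_1$, then $\psi^\circ=\mu Z.\psi_1^\circ$ and
$\|\psi\|(\bar Z)=\mu Z.\|\psi_1^\circ\|(Z,\bar Z,H_{\psi_1}(Z,\bar Z))$. By
(\ref{eq:bekic}), identity (\ref{eq:normal}) holds with
\[
H_\psi(\bar Z)=\mu\bar Y.\,H_{\psi_1}\big(\|\psi^\circ\|(\bar Z,\bar Y),\bar Z\big).
\]
The body of this fixpoint is monotone and tame, and its values are saturated,
so Lemma~\ref{lem:tame}(3) applies. The case of $\nu$ is the same. \qed
\end{itemize}
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, first assertion]
For a closed anchored formula $\phi$, Proposition~\ref{prop:tame} with
$B=\emptyset$ yields an MSO formula that defines $\|\phi\|$ in $Q^*$. By
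Rabin's theorem we can decide whether the node $q_0$ satisfies it. \qed
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Let $O$ consist of all the observable atoms and one hidden atom $p_*$. For
$p\in O$ and a run $x=q_0\ldots q_\ell$, the \emph{track}
$x[p]\in\{0,1\}^\ell$ lists the truth values of $p$ at $q_1,\ldots,q_\ell$. For
$L\subseteq\{0,1\}^*$, let $[L]_p$ be the set of runs $x$ with $x[p]\in L$.

A relation $R$ between nonempty bit strings of equal length is \emph{automatic}
if a nondeterministic finite automaton accepts its pairs, reading both strings
in parallel. We put
$R^{-1}(L)=\{\alpha\mid(\alpha,\beta)\in R\text{ for some }\beta\in L\}$.

The systems below consist of the state $q_0$ and of disjoint components, each
entered only from $q_0$ and never left. Given a complete automaton for $R$ with
one initial state, distinct atoms $p,p'\in O$, and a hidden atom $f\notin O$
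used nowhere else, we define a component $\Test(R,p,p',f)$. Its states are the
pairs $(s,P)$ of an automaton state $s$ and a set $P\subseteq O$. Such a state
is labeled by $P$, and also by $f$ if $s$ is accepting. There is a transition
from $(s,P)$ to $(s',P')$ if the automaton can go from $s$ to $s'$ on the
values of $p$ and $p'$ in $P'$. The state $q_0$ plays the role of the initial
state of the automaton. Thus a sequence of subsets of $O$ is carried by some
run ending in an $f$-state iff its tracks on $p$ and $p'$ form a pair of $R$.

For a regular $L\subseteq\{0,1\}^+$, we write $\Test(L,p,f)$ for the special
case in which $p'=p_*$ and $R$ only requires its first string to be in $L$.

\begin{lemma}\label{lem:link}
Let $v$ be a vertex of a pattern and let $p\in\Pi_v$.
\begin{enumerate}
\item If $M$ contains $\Test(L,p,f)$, then $\|P_vf\|=[L]_p$.
\item Let $v\rhd u$ be witnessed by $v\to w_1\to\dots\to w_k\to u$, let
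$p'\in\Pi_u\setminus\Pi_v$, and let $M$ contain $\Test(R,p,p',f)$. Put
\[
\Link(Z)=P_v(f\wedge P_{w_1}\cdots P_{w_k}Z).
\]
Then $\|\Link\|$ maps $[L]_{p'}$ to $[R^{-1}(L)]_p$, for every
$L\subseteq\{0,1\}^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with point 2. Each $w_j$ observes $p'$, so $P_{w_j}$ leaves $[L]_{p'}$
unchanged. If $y\sim_v x$ ends in an $f$-state and $y[p']\in L$, then
$x[p]=y[p]\in R^{-1}(L)$. Conversely, let $(x[p],\beta)\in R$ with
$\beta\in L$. Take all the tracks of $x$ and replace the track of $p'$ by
$\beta$. Some run $y$ ending in an $f$-state carries these tracks, and
$y\sim_v x$ because $p'\notin\Pi_v$. Point 1 follows by the same argument with
$p'=p_*$. \qed
\end{proof}

\subsection{Undecidability}

\begin{proof}[of Theorem~\ref{thm:main}, point 3]
By Lemma~\ref{lem:height}, $G$ has a cycle
$v_1\rhd\dots\rhd v_r\rhd v_{r+1}=v_1$. Choose
$p_{i+1}\in\Pi_{v_{i+1}}\setminus\Pi_{v_i}$ for $1\leq i\leq r$, and put
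$p_1=p_{r+1}$.

Given a Turing machine, write its configurations with any number of trailing
blanks, and code their letters by bit blocks of a common length. Let $I$ and
$H$ be the regular sets of codes of the initial configurations on empty input
and of the halting configurations. Let $R_1$ be the one-step relation between
codes of equal length, which is automatic. The machine halts iff some word of
$I$ reaches $H$ by iterating $R_1$. Let $R_2,\ldots,R_r$ be the identity on
nonempty strings.

The system $M$ consists of $\Test(I,p_1,f_I)$, $\Test(H,p_1,f_H)$ and the
components $\Test(R_i,p_i,p_{i+1},f_i)$. Let $\Link_i$ be the formula of
Lemma~\ref{lem:link} for $v_i\rhd v_{i+1}$ and $f_i$, and put
\[
\chi=\mu Z.\big(P_{v_1}f_H\vee\Link_1(\cdots\Link_r(Z)\cdots)\big),\qquad
\phi=\mu Z'.\big((f_I\wedge\chi)\vee EXZ'\big).
\]
The formula $\phi$ depends only on $G$. Its pattern is a cycle, which maps onto
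the concatenation of the witnessing walks, together with one edge from the last
vertex of this cycle to the operator of $P_{v_1}f_H$. So $\phi$ conforms to
$G$.

By Lemma~\ref{lem:link}, the body of $\chi$ maps $[L]_{p_1}$ to
$[H\cup R_1^{-1}(L)]_{p_1}$. Hence $\|\chi\|=[L_\infty]_{p_1}$, where
$L_\infty$ is the set of words that reach $H$ by iterating $R_1$. The
$p_1$-tracks of the runs that end in an $f_I$-state are exactly the words of
$I$. So $M\models\phi$ iff the machine halts. \qed
\end{proof}

\subsection{Hardness for $h$-fold exponential time}\label{sec:hard}

Let $\Sigma$ be a finite alphabet containing $\square,\#,0,1$. For a word
$\alpha$ we put $\alpha[t]=\square$ when $t\leq0$. Among the pairs
$(\alpha,\beta)$ of nonempty words over $\Sigma$ of equal length, let $S_N$
consist of those with $\beta[t]=\alpha[t-N]$ at all positions $t$, and let
$E_N$ consist of all the others. The set $E_n$ is accepted by a
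nondeterministic automaton with $O(n)$ states, which guesses a faulty position.
Put $g(N)=N(2^{N-1}+1)+1$, so that $g(N)\geq2^N$.

\begin{lemma}\label{lem:counter}
There is a finite automaton, reading four words of equal length in parallel,
with the following property for every $N\geq1$. A pair $(\alpha,\beta)$ is in
$E_{g(N)}$ iff the automaton accepts $(\alpha,\beta,\alpha',\beta')$ for some
$(\alpha',\beta')\in S_N$.
\end{lemma}
\begin{proof}
We first describe a transducer $C$ that reads and writes one letter per step.
In its first step it writes $\#$. It then writes $0$ as long as it reads
$\square$. When it first reads $\#$, it writes $\#$ and sets a carry $c$ to
$1$. From then on, when it reads a bit $b$, it writes $b\oplus c$ and replaces
$c$ by $b\wedge c$. When it reads $\#$, it writes $\#$, and then it stops if
$c=1$ and sets $c$ to $1$ otherwise.

Suppose that the input of $C$ is $\square^N$ followed by its own output. Then
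$C$ writes blocks of length $N$. Block number $j\geq0$ is $\#$ followed by $j$
modulo $2^{N-1}$ on $N-1$ bits, least significant bit first. The carry first
survives a whole block when block $2^{N-1}-1$ is read, that is, while block
$2^{N-1}$ is written. So $C$ stops exactly at step $g(N)$.

The automaton guesses positions $0\leq i<t$ and checks that:
\begin{itemize}
\item $\alpha'[1..i]=\square^i$, and $C$ writes $\alpha'[i+1..t]$ on input
$\beta'[i+1..t]$;
\item $i=0$, or $C$ stops at position $t$;
\item $\beta[t]\neq\alpha[i]$.
\end{itemize}
If these checks succeed and $(\alpha',\beta')\in S_N$, then $C$ is fed as
above. So either $t=i+g(N)$, or $i=0$ and $t\leq g(N)$. In both cases
$\beta[t]\neq\alpha[t-g(N)]$. Conversely, given such a faulty position $t$,
take $i=\max(0,t-g(N))$. Let $\alpha'$ be $\square^i$ followed by the first
$t-i$ letters written by $C$, padded with $\square$, and let $\beta'$ be
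determined by $(\alpha',\beta')\in S_N$. Then the checks succeed. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, point 2]
Fix a language in $h$-$\EXP$. It is accepted by a one-tape alternating machine
$T$ that uses, on input $w$, fewer than $\exp_{h-1}(n)$ cells, where
$n\geq|w|+3$ is polynomial in $|w|$. We may assume that $T$ never leaves the
left end of its tape and that each non-accepting configuration has a successor.
Then $T$ accepts $w$ iff Eve, who makes the existential choices, can force an
accepting state against Adam, who makes the universal ones. Let $N$ result from
applying $g$ to $n$ exactly $h-1$ times, so that $N\geq\exp_{h-1}(n)$. We write
a configuration as $\#$ followed by $N$ cells, the scanned cell also carrying
the state. The alphabet $\Sigma$ contains new letters for these cells.

\smallskip\noindent{\bf A game for $T$.}
A finite control with $O(|w|)$ states builds a pair $(\alpha,\beta)$, one
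position per round. In round $t$, Eve announces $\beta[t]$, and the control
then writes $\alpha[t]$ as follows.
\begin{itemize}
\item In a first phase, it writes $\#$ and then the initial tape contents,
padded with blanks. This phase ends with the first round in which $\#$ is
announced.
\item Afterwards, if $\beta[t]$ carries an accepting state, the control enters
an absorbing goal state. If $\beta[t]$ carries another state, the owner of that
state chooses a transition of $T$, which the control stores. The control writes
the letter that replaces $\beta[t-1]$ in the next configuration. This letter is
determined by $\beta[t-2]$, $\beta[t-1]$, $\beta[t]$ and the stored transition,
and it is $\#$ if $\beta[t-1]=\#$.
\end{itemize}
In all other situations the control writes $\square$. Eve wins if, after some
round, the control is in the goal state and $(\alpha,\beta)\in S_N$.

The set $S_N$ is closed under nonempty prefixes, so Eve must always announce
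$\beta[t]=\alpha[t-N]$. If she does, the first phase lasts $N+1$ rounds and
writes the initial configuration. In later rounds,
$\beta[t-1]=\alpha[t-(N+1)]$ is the corresponding letter of the previous
configuration, and $\beta[t-2]$ and $\beta[t]$ are its neighbors. A transition
is needed in the round in which it is chosen and in the next two, and the next
transition is chosen at least $N\geq3$ rounds later. So $\alpha$ lists the
configurations of a computation, with each choice made by the right player.
Hence Eve wins iff $T$ accepts $w$.

\smallskip\noindent{\bf Testing membership in $S_N$.}
Take a chain $v_1\rhd\dots\rhd v_h$ in $G$. Choose $p_1\in\Pi_{v_1}$, which is
possible because $v_1$ is not blind, and
$p_{i+1}\in\Pi_{v_{i+1}}\setminus\Pi_{v_i}$ for $i<h$. Code the letters of
$\Sigma\times\Sigma$ injectively by blocks of $k\geq2$ bits that all begin with
$0$. Let $R$ relate $\code(\alpha,\beta)$ to $\code(\alpha',\beta')$ when the
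automaton of Lemma~\ref{lem:counter} accepts $(\alpha,\beta,\alpha',\beta')$.
This relation is automatic and relates only codes, so for every $N'\geq1$,
\[
R^{-1}\big(\{0,1\}^*\setminus\code(E_{N'})\big)=\code(E_{g(N')}).
\]
We put into $M$ the components $\Test(R,p_i,p_{i+1},f_i)$ for $i<h$, and
$\Test(\code(E_n),p_h,f_h)$. With $\Link_i$ as in Lemma~\ref{lem:link} for
$v_i\rhd v_{i+1}$ and $f_i$, we define the closed formulas
\[
\psi_h=P_{v_h}f_h,\qquad\psi_i=\Link_i(\neg\psi_{i+1})\quad(i<h).
\]
By that lemma and downward induction on $i$, we have
$\|\psi_i\|=[\code(E_{g^{h-i}(n)})]_{p_i}$, where $g^{j}$ is the $j$-th iterate
of $g$. In particular, a run whose $p_1$-track is $\code(\alpha,\beta)$
satisfies $\neg\psi_1$ iff $(\alpha,\beta)\in S_N$.

\smallskip\noindent{\bf The reduction.}
A last component of $M$ plays the game, starting from $q_0$. Each round takes
$k$ transitions, which spell the code of $(\alpha[t],\beta[t])$ on the track of
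$p_1$. The first transition is Eve's announcement, and it writes the bit $0$.
The second is the choice of a transition of $T$, if there is one to make. The
others are deterministic. Hidden atoms $\mathit{eve}$ and $\mathit{adam}$ show
who moves, with $\mathit{eve}$ holding at $q_0$ and wherever there is no
choice. A hidden atom $\mathit{goal}$ marks the ends of the rounds after which
the control is in the goal state. These three atoms are false in the test
components. Let
\[
\phi=\mu Z.\big((\mathit{goal}\wedge\neg\psi_1)\vee(\mathit{eve}\wedge EXZ)
\vee(\mathit{adam}\wedge AXZ)\big).
\]
This is the usual fixpoint for a reachability game, so $M\models\phi$ iff Eve
wins, that is, iff $T$ accepts $w$. The system $M$ is computable from $w$ in
polynomial time. The formula $\phi$ depends only on $G$. Its pattern is a path
that maps onto the concatenation of the witnessing walks, so it conforms to
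$G$. \qed
\end{proof}

\section{Conclusions and comments}

One relation on epistemic operators decides both questions studied here. Its
cycles characterize the undecidable patterns, and its longest chain gives the
number of exponentials. The non-mixing condition of \cite{BDE12} is one way of
excluding these cycles, and anchoredness is the weakest way.

The maximality is relative to patterns. An individual formula that is not
anchored may still be easy to check, and criteria that also inspect the
temporal operators or the system may accept more instances. Also, the inclusion
of the non-mixing formulas in the anchored ones is strict as an inclusion of
sets of formulas. We do not claim a separation in expressive power.

Two questions of complexity remain open. First, the hardness proof needs a
longest chain whose first vertex is not blind. If there is no such chain and
$h\geq2$, dropping the first vertex only places $\MC(G)$ between
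$(h-1)$-$\EXP$-hardness and $h$-$\EXP$. Second, with past operators we obtain
the decidability frontier but no matching upper bound. The results of
\cite{BFNZ26} suggest that past operators increase the cost.

\begin{thebibliography}{99}

\bibitem{ACC07} R.~Alur, P.~\v{C}ern\'y, and S.~Chaudhuri. Model checking on
trees with path equivalences. In \emph{TACAS 2007}, LNCS 4424, pages 664--678.

\bibitem{AN01} A.~Arnold and D.~Niwi\'nski. \emph{Rudiments of $\mu$-calculus}.
North-Holland, 2001.

\bibitem{BFNZ26} B.~Bollig, M.~F\"ugger, T.~Nowak, and P.~Zeinaty.
Agent-alternation-free epistemic metric temporal logic with past: model
checking and complexity. arXiv:2607.13981, 2026.

\bibitem{BDE12} R.~Bozianu, C.~Dima, and C.~Enea. Model-checking an epistemic
$\mu$-calculus with synchronous and perfect recall semantics. arXiv:1204.2087,
2012.

\bibitem{BDE13} R.~Bozianu, C.~Dima, and C.~Enea. Model checking an epistemic
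$\mu$-calculus with synchronous and perfect recall semantics. In \emph{TARK
2013}. arXiv:1310.6434.

\bibitem{BMM24} L.~Bozzelli, B.~Maubert, and A.~Murano. On the complexity of
model checking knowledge and time. \emph{ACM Trans. Comput. Log.}, 25(1), 2024.

\bibitem{CKS81} A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer. Alternation.
\emph{J. ACM}, 28(1):114--133, 1981.

\bibitem{CW98} B.~Courcelle and I.~Walukiewicz. Monadic second-order logic,
graph coverings and unfoldings of transition systems. \emph{Ann. Pure Appl.
Logic}, 92(1):35--62, 1998.

\bibitem{DMP18} C.~Dima, B.~Maubert, and S.~Pinchinat. Relating paths in
transition systems: the fall of the modal mu-calculus. \emph{ACM Trans. Comput.
Log.}, 19(3), 2018.

\bibitem{FS05} B.~Finkbeiner and S.~Schewe. Uniform distributed synthesis. In
\emph{LICS 2005}.

\bibitem{KV99} O.~Kupferman and M.~Y. Vardi. Church's problem revisited.
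\emph{Bull. Symb. Logic}, 5(2):245--263, 1999.

\bibitem{MM18} B.~Maubert and A.~Murano. Reasoning about knowledge and
strategies under hierarchical information. In \emph{KR 2018}. arXiv:1806.00028.

\bibitem{Mey98} R.~van~der Meyden. Common knowledge and update in finite
environments. \emph{Inf. Comput.}, 140(2):115--157, 1998.

\bibitem{MS99} R.~van~der Meyden and N.~V. Shilov. Model checking knowledge and
time in systems with perfect recall. In \emph{FSTTCS 1999}, LNCS 1738.

\bibitem{Rab69} M.~O. Rabin. Decidability of second-order theories and automata
on infinite trees. \emph{Trans. Amer. Math. Soc.}, 141:1--35, 1969.

\bibitem{SG02} N.~V. Shilov and N.~O. Garanina. Model checking knowledge and
fixpoints. In \emph{FICS 2002}.

\bibitem{Sto74} L.~J. Stockmeyer. \emph{The Complexity of Decision Problems in
Automata Theory and Logic}. PhD thesis, MIT, 1974.

\end{thebibliography}
\end{document}
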